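# Global well-posedness and unconditional uniqueness for the many-body Maxwell–Pauli equations in the energy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieffer constructed global finite-energy weak solutions of the many-body Maxwell–Pauli equations when $\alpha\le0.06$ and $Z\alpha^2\le0.041$. We prove that, for all $\alpha$ and all nuclear charges, finite-energy weak solutions exist locally, are unique, conserve energy, depend continuously on the data, and propagate $H^2$ regularity. They are global throughout the strictly stable regime, in particular when $Z\alpha^2<3\sqrt3/16\approx0.3248$, with no separate restriction on $\alpha$.

## 1. Introduction

### 1.1 The equations

Fix $N\ge1$ electrons, $K\ge0$ nuclei of charges $Z_l\ge0$ at distinct points $R_l$, and $\alpha>0$. Put $Z=\max_l Z_l$ (zero if $K=0$), $c=1/(2\alpha)$, $p_j=-i\nabla_j$, and
$$D_j=\sigma_j\cdot(p_j+A(x_j)),\qquad H(A)=\sum_jD_j^2+V,$$
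$$V=\sum_{j<k}\frac1{|x_j-x_k|}-\sum_{j,l}\frac{Z_l}{|x_j-R_l|}+\sum_{l<m}\frac{Z_lZ_m}{|R_l-R_m|}.$$
The Maxwell–Pauli equations for $\psi(t):\mathbb R^{3N}\to\mathbb C^{2^N}$ and $A(t):\mathbb R^3\to\mathbb R^3$ are
$$i\partial_t\psi=H(A)\psi,\qquad(\partial_t^2-c^2\Delta)A=2\pi\mathcal PJ,\qquad\operatorname{div}A=0.\tag{MP}$$
Here $\mathcal P$ is the Leray projection and
$$J(x)=-\sum_j\operatorname{Re}\int\langle\sigma_j\psi,D_j\psi\rangle\big|_{x_j=x}\prod_{k\ne j}dx_k .$$
Inner products are antilinear in the first slot. The energy is
$$E=\langle\psi,H(A)\psi\rangle+F,\qquad F=\frac1{2\pi}\|\partial_tA\|_2^2+\frac1{8\pi\alpha^2}\|\operatorname{curl}A\|_2^2 .$$
This is the system of [9], except that a phase factor has removed the scalar $F(t)$ from the Hamiltonian.

Write $U=(\psi,A,\partial_tA)$ and
$$X^s=H^s\times H^{(s+1)/2}\times H^{(s-1)/2},$$
where the fields are real and divergence free. The energy space is $X^1$.

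A *weak solution* is any distributional solution $U\in L^\infty_{\rm loc}X^1$. For such a solution $J\in L^\infty_{\rm loc}L^{3/2}\subset L^\infty_{\rm loc}H^{-1/2}$ and $\partial_tU\in L^\infty_{\rm loc}X^{-1}$. So $U$ is weakly continuous in $X^1$ and continuous in $X^0$, and $\|\psi(t)\|_2$ is constant.

### 1.2 Previous results

Kieffer [9] proved that normalized antisymmetric data in $X^1$ have at least one global weak solution if $\alpha\le0.06$ and $Z\alpha^2\le0.041$. This is the stability range of Lieb, Loss and Solovej [11]. For $N=K=1$ he allows any $Z$ below the critical charge $Z_c$ of Fröhlich, Lieb and Loss [3].

Petersen [14] constructed unique local strong solutions of the spinless many-body system, and posed the version with spin as an open problem. I know of no earlier result on uniqueness, energy conservation or strong solutions for (MP), even when $N=1$ and $K=0$.

For one spinless particle there are global weak solutions (Guo–Nakamitsu–Strauss [5]) and global strong solutions (Nakamura–Wada [13]). Bejenaru and Tataru [1] proved global well-posedness in the energy space for that system, with uniqueness in an auxiliary class. Germain, Mauser and Möller [4] treat one particle with spin and an elliptic equation for $A$. They obtain local well-posedness in $H^s$, $s>3/2$, and global weak solutions.

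### 1.3 New results

**Theorem 1.** *Let $N,K,\alpha,Z_l,R_l$ be arbitrary.*

1. *Every $U_0\in X^1$ is the initial value of a weak solution on $[-T,T]$, where $T>0$ depends only on the parameters and on a bound for $\|U_0\|_{X^1}$.*
2. *Weak solutions are unique. Any two weak solutions on $[0,T]$ bounded by $M$ in $X^1$ satisfy*
$$\sup_t\|U^1(t)-U^2(t)\|_{X^0}\le C(M,T)\,\|U^1(0)-U^2(0)\|_{X^0}.$$
3. *Every weak solution is continuous in $X^1$ and conserves $E$. It depends continuously on its data in $X^1$, uniformly on compact subintervals of its lifespan.*
4. *If $U_0\in X^2=H^2\times H^{3/2}\times H^{1/2}$, the solution is continuous in $X^2$ on its whole lifespan.*
5. *The lifespan can have a finite endpoint only if $\|\operatorname{curl}A(t)\|_2$ is unbounded near it.*

Call the parameters *strictly stable* if there are $\theta<1$ and $C$ such that
$$\langle\psi,H(A)\psi\rangle+\frac{\theta}{8\pi\alpha^2}\|\operatorname{curl}A\|_2^2\ge-C\tag{S}$$
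for all normalized antisymmetric $\psi\in H^1$ and all divergence-free $A\in H^1$.

**Theorem 2.** *If (S) holds, the solution of Theorem 1 with normalized antisymmetric data is global. Condition (S) holds for all $N$, $K$, $R_l$ and $\alpha$ provided that*
$$Z\alpha^2<\frac{3\sqrt3}{16}.$$
*For $N=K=1$ it holds whenever $Z<Z_c$.*

At the physical value of $\alpha$, the explicit range grows from $Z\le769$ to $Z\le6098$. We do not decide whether blow-up occurs when (S) fails.

### 1.4 Method and credit

Section 3 shows that every weak solution satisfies local Strichartz estimates with an arbitrarily small loss. Section 4 deduces a bilinear estimate with a power gain. Section 5 uses it to control differences of solutions.

Several ideas come from [1]: estimating differences in $X^0$, using square-function bounds on time intervals of length $\lambda^{-1}$, and localizing waves to unit cubes. Short-time Strichartz estimates, and their combination with local smoothing, go back to [16, 10].

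In place of the wave packet parametrix of [1] we use a Morawetz bootstrap. It applies directly to weak solutions and tolerates the other particles and the Coulomb singularities. The derivative loss caused by spin is removed by normal forms, in the spirit of [15].

Time reversal is a symmetry of (MP), so we consider only $t\ge0$.

## 2. Preliminaries

### 2.1 Conventions

For $1\le n\le\infty$, let (MP$_n$) be (MP) with $\mathcal P$ replaced by $\mathcal P_n=1_{|\xi|\le n}\mathcal P$ and with the constraint $A=\mathcal P_nA$. Thus (MP$_\infty$) is (MP).

In Sections 2–5 we consider weak solutions of (MP$_n$) on $[0,T]$, $T\le1$, bounded by $M$ in $X^1$. Constants may depend on $M$ and the physical parameters, but not on $T$, $n$ or any frequency. The notation $a\lessapprox b$ means that $a\le C_\varepsilon\Lambda^\varepsilon b$ for every $\varepsilon>0$, where $\Lambda$ is the largest frequency in the formula.

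**One particle at a time.** Fix $j$ and write $x=x_j$, $p=p_j$, $\sigma=\sigma_j$, $\Delta=\Delta_x$. Regard wave functions as functions of $x$ with values in $\mathfrak h=L^2(\mathbb R^{3N-3};\mathbb C^{2^N})$. Then $|u|$ is the $\mathfrak h$-norm and $\|u\|_r$ is the norm in $L^r(\mathbb R^3;\mathfrak h)$. Sobolev norms of wave functions are always taken on $\mathbb R^{3N}$, whose Laplacian is denoted by $\boldsymbol\Delta$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ without subscripts denote the **space-time** $L^2$ norm and inner product.

For a divergence-free field $b$ set
$$\mathsf M(b)=2b\cdot p+\sigma\cdot\operatorname{curl}b=(\sigma\cdot p)(\sigma\cdot b)+(\sigma\cdot b)(\sigma\cdot p).$$
Let $\mathsf V$ be the sum of the terms of $V$ containing $x$. Then
$$H(A)=-\Delta+W+H_o,\qquad W=\mathsf M(A)+|A|^2+\mathsf V,$$
where $H_o(t)$ acts only on the other particles. With $\mathcal L=i\partial_t+\Delta-H_o$, the Pauli equation reads $\mathcal L\psi=W\psi$. The Sobolev and Hardy inequalities give
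$$\|\mathsf M(A)\psi\|_{3/2}+\||A|^2\psi\|_2+\|\mathsf V\psi\|_2\lesssim1.\tag{2.1}$$

**Frequencies and cubes.** The letters $\lambda,\mu,\nu,\Lambda$ denote dyadic numbers $\ge1$. The multiplier $P_{\le\lambda}$ acts in $x$. Its symbol is smooth and radial, equals $1$ for $|\xi|\le\lambda$, and vanishes for $|\xi|\ge2\lambda$. Put $P_1=P_{\le1}$, $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$, $f_\lambda=P_\lambda f$, and
$$w_\lambda=\lambda\psi_\lambda,\qquad\text{so that }\|w_\lambda\|_{L^\infty L^2}\lesssim1 .$$

The letter $Q$ runs over the unit lattice cubes. The norm of $\ell^pL^qL^r$ is the $\ell^p$ norm of the sequence $\|u\|_{L^q(0,T;L^r(Q))}$. Translations are uniformly bounded on all spaces used below, and hence so is convolution with a kernel bounded in $L^1$. We use this without comment to discard $P_\lambda$, $\lambda^2\Delta^{-1}P_\lambda$, and $\lambda^{-1}\nabla$ at frequencies $\lesssim\lambda$. Bernstein's inequalities hold in $\ell^pL^qL^r$, because the kernels decay rapidly beyond unit scale.

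### 2.2 Quoted estimates

For scalar functions on $\mathbb R^3$ we use
$$\begin{gathered}\|e^{it\Delta}f\|_{L^2_tL^6_x}\lesssim\|f\|_2,\qquad\|e^{it\Delta}f\|_{L^4_xL^2_t}\lesssim\|f\|_{\dot H^{-1/4}},\\ \|e^{it\Delta}f\|_{L^2(\mathbb R\times q)}\lesssim\ell(q)^{1/2}\|f\|_{\dot H^{-1/2}},\end{gathered}\tag{2.2}$$
where $q$ is any cube and $\ell(q)$ is its side. These are, respectively, the endpoint Strichartz estimate [8], the Stein–Tomas theorem [18] combined with Plancherel's theorem in $t$, and local smoothing [2]. We also use the estimates of Kato–Yajima [7] and Strichartz [17]:
$$\||x|^{-1}e^{it\Delta}f\|_{L^2_{t,x}}\lesssim\|f\|_2,\qquad\|e^{\pm ict|\nabla|}f\|_{L^4_{t,x}}\lesssim\|f\|_{\dot H^{1/2}}.\tag{2.3}$$

### 2.3 Transferring the free estimates

Call $u$ *admissible* if $u\in L^2H^1$, $\mathcal Lu\in L^2L^2$, and $u$ has bounded frequency support in $x$. Then $\partial_tu\in L^2H^{-1}$, so $u\in CL^2$. By (2.1), $\psi_\lambda$ is admissible.

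Let $\Gamma(t)$ be a Lipschitz family of bounded self-adjoint operators acting only in $x$. Compress it to the frequency support of $u$. It then preserves $H^1$ and commutes with the symmetric form $H_o$. Therefore
$$\frac d{dt}\langle u,\Gamma u\rangle=\langle u,(\dot\Gamma-i[\Delta,\Gamma])u\rangle+2\operatorname{Im}\langle\Gamma u,\mathcal Lu\rangle.\tag{2.4}$$

**Lemma 3.** *Let $u$ be admissible, with frequencies in a bounded set $\Sigma$. Let $I=[t_0,t_1]$ and let $\rho(t,x)\ge0$ be bounded. Suppose that $\int_I\int\rho|e^{it\Delta}f|^2\le C_\rho\|f\|_2^2$ for all scalar $f$ with frequencies in $\Sigma$. Then*
$$\int_I\int\rho|u|^2\le C_\rho\,e_I(u),\qquad e_I(u):=\|u(t_0)\|_2^2+2\int_I\|u\|_2\|\mathcal Lu\|_2\,dt .$$

*Proof.* Let $\Pi$ be the Fourier projection onto $\Sigma$ and put
$$\Gamma(t)=\int_t^{t_1}e^{i(t-s)\Delta}\Pi\rho(s)\Pi e^{i(s-t)\Delta}\,ds.$$
Then $0\le\Gamma\le C_\rho$, $\Gamma(t_1)=0$, and $\dot\Gamma-i[\Delta,\Gamma]=-\Pi\rho\Pi$. Integrate (2.4). ∎

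The same proof works on $\mathbb R^{3N}$ with $i\partial_t+\boldsymbol\Delta$ in place of $\mathcal L$.

Let $\mathcal I_\lambda$ be the partition of $[0,T]$ by the points $k/\lambda$, $k\in\mathbb N$. Define
$$\|u\|_{S_\lambda(Q)}^2=\|u\|_{L^2L^6(Q)}^2+\lambda^{1/2}\sum_{I\in\mathcal I_\lambda}\|u\|_{L^4(Q;L^2(I))}^2+\lambda\sum_{I\in\mathcal I_\lambda}\sup_{q\subset Q}\frac{\|u\|_{L^2(I\times q)}^2}{\ell(q)},$$
where $q$ runs over axis-parallel cubes. Let $S^p_\lambda$ be the $\ell^p$ norm of these numbers over $Q$. By the definition and Bernstein's inequality,
$$\lambda^{1/2}\|u\|_{\ell^\infty L^2L^2}\le\|u\|_{S^\infty_\lambda},\qquad\|P_{\le2\lambda}u\|_{S_\lambda^2}\lesssim\lambda\|u\|.\tag{2.5}$$
The fourth power of the $L^4(Q;L^2(I))$ norm is superadditive in $I$. So Cauchy–Schwarz gives, for $\Lambda\ge\lambda$,
$$\sum_{I\in\mathcal I_\Lambda}\|u\|_{L^4(Q;L^2(I))}^2\le\Lambda^{1/2}\lambda^{-1}\|u\|_{S_\lambda(Q)}^2.\tag{2.6}$$

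**Lemma 4.** *Let $\lambda\ge2$ and let $u$ be admissible, with frequencies in $\lambda/2\le|\xi|\le2\lambda$. Put $m=\|u\|_{\ell^\infty L^2L^2}$. Then*
$$\|u\|_{L^2L^6}^2\lesssim\|u(0)\|_2^2+\|u\|\,\|\mathcal Lu\|,\tag{2.7}$$
$$\|u\|_{S^2_\lambda}^2\lesssim\|u(0)\|_2^2+\|u\|\,(\lambda\|u\|+\|\mathcal Lu\|),\tag{2.8}$$
$$\|u\|_{S^\infty_\lambda}^2\lesssim\|u(0)\|_2^2+m\,(\lambda m+\|\mathcal Lu\|).\tag{2.9}$$

*Proof.* The square of each space-time norm in (2.2) is a supremum of integrals $\iint\rho|u|^2$. For the first, take $\|\rho\|_{L^\infty L^{3/2}}\le1$. For the second, take $\rho=\rho(x)$ with $\|\rho\|_2\le1$. So Lemma 3 transfers all three estimates, and (2.7) follows.

Choose a Schwartz function $\chi$ with Fourier support in $|\xi|\le1/8$ and with $|\chi|\ge1$ on the unit cube. Let $\chi_Q$ be its translate to $Q$, and put $f=\chi_Qu$. Then $f$ has frequencies $\sim\lambda$, so
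$$\|u\|_{S_\lambda(Q)}^2\lesssim\sum_{I\in\mathcal I_\lambda}e_I(f).$$
Every interval $I=[t_0,t_1]$ except the first is preceded by an interval $I'$ of length $1/\lambda$. By (2.4) with $\Gamma=1$,
$$\|f(t_0)\|_2^2\le\int_{I'}\big(\lambda\|f\|_2^2+2\|f\|_2\|\mathcal Lf\|_2\big)\,dt.$$
Hence $\sum_Ie_I(f)\lesssim\|f(0)\|_2^2+\|f\|(\lambda\|f\|+\|\mathcal Lf\|)$. Finally,
$$\mathcal Lf=\chi_Q\mathcal Lu+2\nabla\chi_Q\cdot\nabla u+(\Delta\chi_Q)u.$$
Summing over $Q$ gives (2.8). Taking the supremum gives (2.9). ∎

## 3. Smoothing for arbitrary weak solutions

**Proposition 5.** *For each particle $j$,*
$$\|w_\lambda\|_{S_\lambda^\infty}\lessapprox1,\qquad\|w_\lambda\|_{L^2L^6}\lessapprox\lambda^{1/4},\qquad\|P_{\le\lambda}W\psi\|\lessapprox1 .$$
*Moreover $\|\psi\|_{L^2L^\infty}+\|J\|+\|A\|_{L^4L^{12}}\lesssim1$.*

The dyadic bounds are trivial for bounded $\lambda$ by (2.1) and (2.5), so we take $\lambda\ge16$.

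### Step 1. Products

Put $\mathcal E_\mu^p=\mu\|A_\mu\|_{\ell^pL^\infty L^2}+\|\partial_tA_\mu\|_{\ell^pL^\infty L^2}$. Let $(p,\tilde p)$ be $(\infty,2)$ or $(2,\infty)$. We claim that
$$\|\mathsf M(A_\mu)\psi_\nu\|\lesssim\nu^{-1/2}\,\mathcal E_\mu^p\,\|w_\nu\|_{S_\nu^{\tilde p}}.\tag{3.1}$$
For the curl term, and for $A_\mu\cdot\nabla\psi_\nu$ when $\mu\ge\nu$, put the field in $L^2$ and the wave function in $L^\infty$. Then apply Bernstein's inequality from $L^6$.

If $\mu<\nu$, divide $Q$ into cubes $q$ of side $1/\mu$, and let $I\in\mathcal I_\nu$. The scaled embedding $H^2(q)\subset L^\infty(q)$ and the fundamental theorem of calculus in $t$ give
$$\sum_{q\subset Q}\|A_\mu\|_{L^\infty(I\times q)}^2\lesssim\mu\,a_Q^2,\qquad a_Q=\sum_{k\le2}\mu^{-k}\|\nabla^k(\mu A_\mu,\partial_tA_\mu)\|_{L^\infty L^2(Q)}.$$
The third part of the $S_\nu(Q)$ norm now yields
$$\|A_\mu\cdot\nabla\psi_\nu\|_{L^2L^2(Q)}\lesssim\nu^{-1/2}a_Q\|\nabla\psi_\nu\|_{S_\nu(Q)}.$$
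Since $\|a_Q\|_{\ell^p}\lesssim\mathcal E^p_\mu$, this proves (3.1).

If $\nu>8\lambda$, then $P_\lambda\mathsf M(A_\mu)\psi_\nu$ vanishes unless $\mu\sim\nu$. Using $L^2\cdot L^6\subset L^{3/2}$ and Bernstein's inequality, its norm is
$$\lesssim\lambda^{1/2}\nu^{-1}\mathcal E^p_\mu\|w_\nu\|_{S_\nu^{\tilde p}}.$$
If $\nu\le8\lambda$, only $\mu\lesssim\lambda$ contribute. Summing, we obtain the following. If $\mathcal E^p_\mu\lessapprox1$ and $\|w_\nu\|_{S^{\tilde p}_\nu}\lessapprox\nu^\gamma$ for all $\mu,\nu$, with $\gamma<1$, then
$$\|P_\lambda\mathsf M(A)\psi_{>\lambda/8}\|\lessapprox\lambda^{\gamma-1/2}.\tag{3.2}$$
If also $\gamma\ge1/2$, then (3.2) holds with $\psi$ in place of $\psi_{>\lambda/8}$.

### Step 2. A first bootstrap

Clearly $\mathcal E_\mu^\infty\lesssim1$. By (2.8),
$$\|w_\lambda\|_{S^2_\lambda}^2\lesssim\lambda+\lambda\|P_\lambda W\psi\|.$$
So (2.1) gives $\|w_\lambda\|_{S_\lambda^2}\lessapprox\lambda^\gamma$ with $\gamma=3/4$. By (3.2), any valid exponent $\gamma\in[1/2,1)$ can be replaced by $\gamma/2+1/4$. Iterating gives
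$$\|w_\lambda\|_{S^2_\lambda}\lessapprox\lambda^{1/2},\qquad\|P_{\le\lambda}W\psi\|\lessapprox1,\qquad\|\psi_{\le\lambda}\|_{\ell^2L^2L^\infty}\lessapprox1.\tag{3.3}$$

In the $j$th term of $J$, split the undifferentiated factor as $\psi_{\le\mu}+\psi_{>\mu}$. The contribution of this term to $\|P_\mu J\|$ is then at most a constant times
$$\|\psi_{\le\mu}\|_{L^2L^\infty}+\mu^{1/2}\|\psi_{>\mu}\|_{L^2L^6}\lessapprox1.$$
Apply the local energy inequality for the wave equation to $A_\mu$ on the domain of dependence of $[0,T]\times Q$, and sum the squares over $Q$. This gives
$$\mathcal E_\mu^2\lessapprox1.\tag{3.4}$$

We also need
$$\|P_\lambda(|A|^2\psi)\|_{\ell^1L^2L^2}\lessapprox\lambda^{-1/2}.\tag{3.5}$$
By (3.4), $\|A_{\le\nu}\|_{\ell^2L^\infty L^6}\lessapprox1$ and $\|A_{>\nu}\|_{\ell^2L^\infty L^3}\lessapprox\nu^{-1/2}$. Estimate $A\cdot A_{\le\nu}\psi_\nu$ in $L^6\cdot L^6\cdot L^6$, and $A\cdot A_{>\nu}\psi_\nu$ in $L^6\cdot L^3\cdot L^\infty$. With (3.3) this gives
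$$\||A|^2\psi_\nu\|_{\ell^1L^2L^2}\lessapprox\nu^{-1/2},$$
which handles $\nu>\lambda':=\lambda/16$. The remaining part is
$$P_\lambda(|A|^2\psi_{\le\lambda'})=P_\lambda\big((A+A_{\le\lambda'})\cdot A_{>\lambda'}\,\psi_{\le\lambda'}\big),$$
which is estimated in $L^6\cdot L^3\cdot L^\infty$. This proves (3.5).

### Step 3. Coulomb terms

Let $r$ range over the variables $x-R_l$ and $x-x_k$, $k\neq j$. Put
$$\|f\|_{\mathcal C}=\max_r\sup_{z\in\mathbb R^3}\||r-z|^{-1}f\|.$$
Hardy's inequality gives $\|f\|_{\mathcal C}\le2\|\nabla_xf\|$. We claim that
$$\|\psi_\lambda\|_{\mathcal C}\lessapprox\lambda^{-1/2},\qquad|(f,[P_\lambda,\mathsf V]\psi)|\lessapprox\lambda^{-3/2}\|f\|_{\mathcal C},\qquad\|P_\lambda(\mathsf V\psi)\|\lessapprox\lambda^{-1/2}.\tag{3.6}$$

Let $\Pi_\Lambda$ be the dyadic projections on $\mathbb R^{3N}$. Applying (3.3) to every particle gives $\|(i\partial_t+\boldsymbol\Delta)\Pi_\Lambda\psi\|\lessapprox1$. Also $\|\Pi_\Lambda\psi\|_{L^\infty L^2}\lesssim\Lambda^{-1}$. After an orthogonal change of variables, the first estimate in (2.3) holds for $e^{it\boldsymbol\Delta}$ with the weight $|r-z|^{-1}$. Lemma 3 on $\mathbb R^{3N}$, applied to truncations of this weight, gives $\|\Pi_\Lambda\psi_\lambda\|_{\mathcal C}\lessapprox\Lambda^{-1/2}$. Summing over $\Lambda\gtrsim\lambda$ proves the first bound.

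For the second bound, write
$$[P_\lambda,|r|^{-1}]\psi=[P_\lambda,|r|^{-1}]\psi_{>\lambda/8}+P_\lambda(|r|^{-1}\psi_{\le\lambda/8}).$$
Since $\big||r-y|^{-1}-|r|^{-1}\big|\le|y|\,|r|^{-1}|r-y|^{-1}$, the first term contributes at most
$$C\lambda^{-1}\|f\|_{\mathcal C}\|\psi_{>\lambda/8}\|_{\mathcal C}\lessapprox\lambda^{-3/2}\|f\|_{\mathcal C}.$$
In the second term we may replace $|r|^{-1}$ by its part at frequencies $\sim\lambda$. That part is $\lambda\Phi(\lambda r)$ for a fixed Schwartz function $\Phi$.

Use $r$ and the positions $x'$ of the other particles as coordinates. Write $\psi_\nu=P_{\le2\nu}\psi_\nu$ and apply Cauchy–Schwarz to the convolution. This gives
$$\sup_z\|\psi_\nu|_{r=z}\|_{L^2_{t,x'}}\lesssim\nu^{1/2}\|\psi_\nu\|_{\mathcal C}\lessapprox1.$$
So the second term contributes
$$\lessapprox\||r|\lambda\Phi(\lambda r)\|_{L^2_r}\|P_\lambda f\|_{\mathcal C}\lesssim\lambda^{-3/2}\|f\|_{\mathcal C}.$$

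The third bound follows from the first two by testing against $P_{\le2\lambda}f$ and using Hardy's inequality.

### Step 4. A normal form

Assume that for some $0<\gamma\le1/2$,
$$\|w_\nu\|_{S^\infty_\nu}\lessapprox\nu^\gamma\quad\text{for all }\nu.\tag{3.7}$$
By (3.3) this holds with $\gamma=1/2$. We will show that $\gamma$ can be replaced by $3\gamma/4$.

Define
$$\mathsf N(t)=\Delta^{-1}P_\lambda\mathsf M(A(t))P_{\le\lambda/8},\qquad u=w_\lambda-\lambda\mathsf N\psi.$$
Only frequencies $\sim\lambda$ of $A$ enter $\mathsf N$. So $\mathsf N$ is a bounded one-particle operator that is Lipschitz in $t$, and $u$ is admissible. By (3.4),
$$\begin{gathered}\|\mathsf Nf\|_{\ell^1L^2L^2}+\lambda^{-1}\|\dot{\mathsf N}f\|_{\ell^1L^2L^2}\lessapprox\lambda^{-2}\|f_{\le\lambda/8}\|_{\ell^2L^2L^\infty},\\ \|\mathsf Nf\|\lessapprox\lambda^{-2}\|f_{\le\lambda/8}\|_{\ell^\infty L^2L^\infty}.\end{gathered}\tag{3.8}$$
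In particular $\|\lambda\mathsf N\psi\|\lessapprox\lambda^{-1}$. By (2.5) and Hardy's inequality,
$$\|u-w_\lambda\|_{S^2_\lambda}+\|u-w_\lambda\|_{\mathcal C}\lessapprox1.\tag{3.9}$$
Bernstein's inequality also gives $\|\lambda\mathsf N\psi\|_{L^\infty L^2}\lesssim\lambda^{-1/2}$. Hence
$$\|u\|_{L^\infty L^2}\lesssim1,\qquad\|u\|_{S^2_\lambda}+\|u\|_{\mathcal C}\lessapprox\lambda^{1/2},\qquad\|u\|_{S^\infty_\lambda}\lessapprox\lambda^\gamma.\tag{3.10}$$

Since $\mathcal L(\mathsf N\psi)=P_\lambda\mathsf M(A)\psi_{\le\lambda/8}+i\dot{\mathsf N}\psi+\mathsf N(W-\Delta)\psi$, we have
$$\mathcal Lu=\lambda P_\lambda\mathsf M(A)\psi_{>\lambda/8}+\lambda\mathsf N\Delta\psi+\lambda P_\lambda(\mathsf V\psi)+F_0,\tag{3.11}$$
where
$$F_0=\lambda P_\lambda(|A|^2\psi)-i\lambda\dot{\mathsf N}\psi-\lambda\mathsf NW\psi.$$
By (3.3), $\|P_{\le\lambda/8}W\psi\|_{\ell^2L^2L^\infty}\lessapprox\lambda^{3/2}$. So (3.5) and (3.8) give $\|F_0\|_{\ell^1L^2L^2}\lessapprox\lambda^{1/2}$.

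By (3.7), $\|\Delta\psi_{\le\lambda/8}\|_{\ell^\infty L^2L^\infty}\lessapprox\lambda^{3/2+\gamma}$. Apply (3.2), (3.8) and (3.6), respectively, to the other three terms of (3.11). We get
$$\|\mathcal Lu\|\lessapprox\lambda^{1/2+\gamma}.\tag{3.12}$$

### Step 5. A Morawetz estimate

We prove that $m=\|u\|_{\ell^\infty L^2L^2}$ satisfies
$$\lambda m^2\lessapprox\lambda^\gamma.\tag{3.13}$$

We first record a trilinear bound. Let $\Lambda=\max(\lambda,\nu)$. Suppose that a field $G$ satisfies
$$\|G\|_{\ell^2L^\infty L^2}+\Lambda^{-1}\|\partial_tG\|_{\ell^2L^\infty L^2}\lessapprox1.$$
Then the sequence $\sup_{I\in\mathcal I_\Lambda}\|G\|_{L^2(Q;L^\infty(I))}$ has $\ell^2$ norm $\lessapprox1$. Hölder's inequality on each $I\times Q$ and (2.6) give
$$\iint|G||f_1||f_2|\lessapprox\min(\lambda,\nu)^{-1/2}\|f_1\|_{S^2_\nu}\|f_2\|_{S^\infty_\lambda}.\tag{3.14}$$
Put $A^\flat=A_{\le32\lambda}$. By (3.4), we may take $G$ to be any translate of $A^\flat$, of $\nabla A^\flat$, or of $\mu A_\mu$ with $\mu\lesssim\Lambda$.

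Fix a cube $Q$ with centre $y$. Put $\theta_k=\arctan(x^k-y^k)$, $p^k=-i\partial_{x^k}$, and
$$\Gamma=\lambda^{-1}\sum_{k=1}^3(\theta_kp^k+p^k\theta_k).$$
Then
$$-i[\Delta,\Gamma]=\lambda^{-1}\sum_k(4p^k\theta_k'p^k-\theta_k'''),$$
where $\theta_k'>0$ everywhere and $\theta_k'\gtrsim1$ on $Q$. Since $|\Gamma u|\lesssim|u|+\lambda^{-1}|\nabla u|$, the function $\Gamma u$ obeys the bounds (3.10). The compression of $\Gamma$ to frequencies $\sim\lambda$ is bounded, so (2.4) applies and gives
$$\lambda^{-1}\|\nabla u\|_{L^2L^2(Q)}^2\lesssim1+|\operatorname{Im}(\Gamma u,\mathcal Lu)|.\tag{3.15}$$

Let $\psi^{\rm mid}=\sum_{\lambda/8<\nu\le8\lambda}\psi_\nu$, so that $P_\lambda\psi^{\rm mid}=\psi_\lambda$. Rewrite (3.11) as
$$\mathcal Lu=(2A^\flat\cdot p+\mathsf V)u+F_1+F_2+F_3,$$
where
$$\begin{aligned}F_1&=F_0+2\lambda A^\flat\cdot p\,\mathsf N\psi,\\F_2&=\lambda[P_\lambda,\mathsf V]\psi+\lambda\mathsf V\mathsf N\psi,\\F_3&=2\lambda[P_\lambda,A^\flat]\cdot p\,\psi^{\rm mid}+\lambda P_\lambda(\sigma\cdot\operatorname{curl}A^\flat\,\psi^{\rm mid})+\lambda P_\lambda\mathsf M(A)\psi_{>8\lambda}+\lambda\mathsf N\Delta\psi.\end{aligned}$$
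We estimate each contribution to (3.15).

*The symmetric operators.* These contribute only through their commutators with $\Gamma$. By (3.10),
$$|(u,[\Gamma,\mathsf V]u)|\lesssim\lambda^{-1}\|u\|_{\mathcal C}^2\lessapprox1.$$
By (3.10) and (3.14),
$$|(u,[\Gamma,A^\flat\cdot p]u)|\lesssim\iint(|A^\flat|+|\nabla A^\flat|)\,|u|\,(|u|+\lambda^{-1}|\nabla u|)\lessapprox\lambda^\gamma.$$

*The term $F_1$.* Since $\|A^\flat\|_{\ell^2L^\infty L^\infty}\lessapprox\lambda^{1/2}$, we have $\|F_1\|_{\ell^1L^2L^2}\lessapprox\lambda^{1/2}$. By (2.5), $\|\Gamma u\|_{\ell^\infty L^2L^2}\lessapprox\lambda^{\gamma-1/2}$. So $|(\Gamma u,F_1)|\lessapprox\lambda^\gamma$.

*The term $F_2$.* By (3.6) and the bound $\|\lambda\mathsf N\psi\|\lessapprox\lambda^{-1}$,
$$|(\Gamma u,F_2)|\lessapprox\lambda^{-1/2}\|\Gamma u\|_{\mathcal C}\lessapprox1.$$

*The term $F_3$.* If $k_\lambda$ is the kernel of $P_\lambda$, then
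$$\lambda|[P_\lambda,A^\flat]f|(x)\le\int\!\!\int_0^1\lambda|y||k_\lambda(y)|\,|\nabla A^\flat(x-sy)|\,|f(x-y)|\,ds\,dy.$$
Expand $\psi$ dyadically in each of the four terms of $F_3$. The part containing $\psi_\nu$ is bounded pointwise by $C\min(\nu/\lambda,\lambda/\nu)$ times an average of products of a translate of $|G|$ and a translate of $|w_\nu|$. In the first two terms $G=\nabla A^\flat$ and $\nu\sim\lambda$. In the last two, $G=\mu A_\mu$ with $\mu\sim\max(\lambda,\nu)$. By (3.14) and (3.3),
$$|(\Gamma u,F_3)|\le C_\varepsilon\sum_\nu\min\Big(\frac\nu\lambda,\frac\lambda\nu\Big)\frac{\nu^{1/2}}{\min(\lambda,\nu)^{1/2}}\,(\lambda\nu)^\varepsilon\lambda^\gamma\lessapprox\lambda^\gamma.$$

All these bounds are uniform in $Q$. Since $u$ has frequencies $\sim\lambda$, we have $\lambda m\lesssim\|\nabla u\|_{\ell^\infty L^2L^2}$. So (3.15) proves (3.13).

### Step 6. Conclusion

Insert (3.12) and (3.13) into (2.9):
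$$\|u\|_{S^\infty_\lambda}^2\lessapprox\lambda^\gamma+\lambda^{(\gamma-1)/2}\lambda^{1/2+\gamma}\lesssim\lambda^{3\gamma/2}.$$
By (3.9), (3.7) holds with $3\gamma/4$ in place of $\gamma$. By iteration it holds for every $\gamma>0$, that is, $\|w_\lambda\|_{S_\lambda^\infty}\lessapprox1$.

Now (3.12) gives $\|\mathcal Lu\|\lessapprox\lambda^{1/2}$. By (2.7) and (3.9), $\|w_\lambda\|_{L^2L^6}\lessapprox\lambda^{1/4}$. Thus $\|\psi_\lambda\|_{L^2L^\infty}\lessapprox\lambda^{-1/4}$, which is summable. So $\|\psi\|_{L^2L^\infty}\lesssim1$ for every particle, and therefore $\|J\|\lesssim1$.

The bound for $A$ follows from Duhamel's formula, (2.3), and $\dot W^{1/2,4}\subset L^{12}$. This proves Proposition 5. ∎

## 4. A bilinear estimate with a gain

Put $\omega=c|\nabla|$.

**Lemma 6.** *Let $b(t)=e^{\pm it\omega}b_0$, where $b_0$ has frequencies in $\mu\le|\xi|<2\mu$ and $\|b_0\|_2\le\mu^{-1/2}$. Then for every $\nu$,*
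$$\|\,|b|\,w_\nu\|_{L^1L^2}\lessapprox\max(\mu,\nu)^{-1/48}.$$

*Proof.* Let $\Lambda=\max(\mu,\nu)$ and $w=w_\nu$. On $[0,1]\times Q$, the function $b$ agrees with the solution of the wave equation whose data are those of $b$, smoothly cut off to a fixed enlargement of $Q$. Sobolev norms of such localizations are square summable. Set
$$\beta_Q=\|(b,\mu^{-1}\partial_tb)\|_{L^4([0,1]\times Q)}.$$
Then (2.3) and the energy inequality give
$$\sum_Q\beta_Q^2\lesssim1,\qquad\|b\|_{\ell^2L^\infty L^2}\lesssim\mu^{-1/2}.$$

Use $L^3\cdot L^6$ if $\mu\le\nu$, and $L^2\cdot L^\infty$ otherwise. Since $\|w\|_{\ell^\infty L^2L^6}\lessapprox1$, we get
$$\|\,|b|\,w\|^2\lessapprox\nu/\Lambda.\tag{4.1}$$

For $I\in\mathcal I_\Lambda$ put
$$b_{I,Q}=\|b\|_{L^4(Q;L^\infty(I))},\qquad w_{I,Q}=\|w\|_{L^4(Q;L^2(I))},\qquad w_I=\|w\|_{L^2(I;L^4(\mathbb R^3))}.$$
Minkowski's inequality gives $w_{I,Q}\le w_I$. We also have
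$$\sum_Ib_{I,Q}^4\lesssim\Lambda\beta_Q^4,\qquad\sum_Iw_{I,Q}^2\lessapprox\frac{\Lambda^{1/2}}\nu,\qquad\sum_Iw_I^2\lessapprox\nu^{3/8}.$$
The first bound is Sobolev's inequality in $t$ on intervals of length $1/\Lambda$. The second is (2.6) with Proposition 5. The third follows from $\|w\|_4\le\|w\|_2^{1/4}\|w\|_6^{3/4}$ and Proposition 5.

Call $I$ *good* if $w_I^2\le\eta:=\nu\Lambda^{-19/12}$. By Cauchy–Schwarz,
$$\sum_{I\text{ good}}\|\,|b|\,w\|_{L^2(I\times\mathbb R^3)}^2\le\sum_Q\sum_{I\text{ good}}b_{I,Q}^2w_{I,Q}^2\lessapprox\Lambda^{1/2}\Big(\frac{\eta\Lambda^{1/2}}\nu\Big)^{1/2}=\Lambda^{-1/24}.$$
The other intervals have total length
$$\lessapprox\frac{\nu^{3/8}}{\eta\Lambda}=\nu^{-5/8}\Lambda^{7/12}.$$
By (4.1) and Cauchy–Schwarz in time, the square of their contribution to the $L^1L^2$ norm is $\lessapprox\nu^{3/8}\Lambda^{-5/12}\le\Lambda^{-1/24}$. ∎

Translating $b$ shows that the lemma also holds for translates of $w_\nu$. From now on $\delta=1/50$, so that the sum of these bounds over $\nu$ is $O(\mu^{-\delta})$.

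## 5. The difference of two solutions

Let $U^1,U^2$ be weak solutions of (MP) as in Section 2.1. Put
$$v=\psi^1-\psi^2,\qquad a=A^1-A^2,\qquad d(t)=\|U^1(t)-U^2(t)\|_{X^0},\qquad d^*(t)=\sup_{[0,t]}d.$$
Note that $\|a\|_3\lesssim d$.

**Proposition 7.** *We have $d^*(T)\lesssim d(0)$. Moreover, for every $\varepsilon>0$,*
$$\big|\|v(t_2)\|_2^2-\|v(t_1)\|_2^2\big|\le(\varepsilon+C_\varepsilon|t_2-t_1|)\,d(0)^2.\tag{5.1}$$

### Step 1. The equations

We restore the particle index $j$. Let $h(t)$ be the sum over $j$ and $k=1,2$ of the norms of $\psi^k(t)$ in $L^\infty_{x_j}\mathfrak h$. By Proposition 5, $\|h\|_{L^2}\lesssim1$. Let $\rho$ be the sum of all the one-particle densities of $\psi^1$ and $\psi^2$. Then $\|\rho\|_3\lesssim1$ and $\|\rho\|_6\lesssim h$.

For a complex divergence-free field $b$, put
$$\mathsf H(b)=\sum_j\big[\mathsf M_j(b)+((A^1+A^2)\cdot b)(x_j)\big].$$
Then $H(A^1)-H(A^2)=\mathsf H(a)$. The second formula for $\mathsf M$ gives
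$$|\langle f_1,\mathsf H(b)f_2\rangle|\lesssim\|b\|_3\|f_1\|_{H^1}\|f_2\|_{H^1}.\tag{5.2}$$
So the formula $\int b\cdot Y=\langle v,\mathsf H(b)(\psi^1+\psi^2)\rangle$ defines a complex divergence-free field $Y\in L^\infty H^{-1/2}$.

We have
$$i\partial_tv=H(A^1)v+\mathsf H(a)\psi^2=H(A^2)v+\mathsf H(a)\psi^1.\tag{5.3}$$
For real divergence-free $b$, the definition of the current gives
$$-2\int b\cdot J=\sum_j\langle\psi,(\mathsf M_j(b)+2(A\cdot b)(x_j))\psi\rangle.$$
It follows that
$$\frac d{dt}\|v\|_2^2=\operatorname{Im}\int a\cdot Y,\qquad(\partial_t^2+\omega^2)a=-\pi\big(\operatorname{Re}Y+\mathcal P(\rho a)\big).\tag{5.4}$$

Let $\mathcal F_\mu$ be the space of complex divergence-free $L^2$ fields with frequencies in $\mu\le|\xi|<2\mu$. A superscript $\mu$ denotes the orthogonal projection onto $\mathcal F_\mu$.

### Step 2. A second normal form

Let $\mu\ge8$. For time-independent $b\in\mathcal F_\mu$ define
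$$\mathsf K_j=\Delta_j^{-1}\mathsf M_j(b)P^{(j)}_{\le\mu/8},\qquad\mathsf K(b)=\sum_j\mathsf K_j.$$
The output of $\mathsf K_j$ has frequencies $\sim\mu$ in $x_j$. Hence
$$\|\mathsf K_jf\|_r\lesssim\mu^{-1}\|b\|_{r_1}\|f_{\le\mu/8}\|_{r_2},\qquad\frac1r=\frac1{r_1}+\frac1{r_2}.\tag{5.5}$$

The operator $\mathsf K_j$ and its adjoint preserve $H^1$ and commute with the Hamiltonian of the other particles. Therefore $\mathsf H(b)\psi^k=[\mathsf K(b),H(A^k)]\psi^k+\mathsf R^k(b)$, where
$$\mathsf R^k(b)=\sum_j\Big(\mathsf M_j(b)P^{(j)}_{>\mu/8}+\mathsf K_j\Delta_j+((A^1+A^2)\cdot b)(x_j)-\mathsf K_jW_j^k+W_j^k\mathsf K_j\Big)\psi^k.$$
By (5.3),
$$i\frac d{dt}\langle v,\mathsf K(b)\psi^k\rangle=\langle v,[\mathsf K(b),H(A^k)]\psi^k\rangle-\langle\mathsf H(a)\psi^{3-k},\mathsf K(b)\psi^k\rangle.$$
Consequently $Y^\mu=\partial_tg+f$, where $g(t),f(t)\in\mathcal F_\mu$ are defined by
$$\int b\cdot g=i\sum_k\langle v,\mathsf K(b)\psi^k\rangle,$$
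$$\int b\cdot f=\sum_k\Big(\langle v,\mathsf R^k(b)\rangle+\langle\mathsf H(a)\psi^{3-k},\mathsf K(b)\psi^k\rangle\Big).$$

By (5.5), Bernstein's inequality and the bounds on $\rho$,
$$\mu\|g\|_2+\|(\rho a)^\mu\|_2\lesssim\min(h,\mu^{1/2})\,d.\tag{5.6}$$
By (5.2), $|\int b\cdot f|\lesssim d(t)\,q_t(b)$, where $q_t$ is the conjugation-invariant seminorm
$$q_t(b)=\sum_k\Big(\|\mathsf R^k(b)\|_2+\|\mathsf R^k(\bar b)\|_2+\|\mathsf K(b)\psi^k\|_{H^1}+\|\mathsf K(\bar b)\psi^k\|_{H^1}\Big).$$

### Step 3. Bounds on $q_t$

We claim that
$$q_t(b)\lesssim\mu^{3/2}\|b\|_2,\qquad\int_0^Tq_t(e^{\pm it\omega}b_0)\,dt\lesssim\mu^{1/2-\delta}\|b_0\|_2.\tag{5.7}$$

The first bound follows term by term from Bernstein's inequality, (2.1) and (5.5). For the term $W_j^k\mathsf K_j\psi^k$, use that $\|W\phi\|_2\lesssim\mu^{3/2}\|\phi\|_2$ when $\phi$ has frequencies $\sim\mu$.

For the second bound, normalize $\|b_0\|_2=\mu^{-1/2}$, put $b=e^{\pm it\omega}b_0$, and drop the indices $j,k$. By (2.3) and Bernstein's inequality,
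$$\|b\|_{L^\infty L^2}+\|b\|_{L^\infty L^{12/5}}+\mu^{-1}\|b\|_{L^4L^\infty}\lesssim\mu^{-1/4}.\tag{5.8}$$

Consider $\mathsf M(b)\psi_\nu$ for $\nu>\mu/8$, and $\mu^{-2}\mathsf M(b)\Delta\psi_\nu$ for $\nu\le\mu/8$. Each is bounded pointwise by $C(|b|+\mu^{-1}|\nabla b|)$ times an average of translates of $|w_\nu|$. By Lemma 6, the first two terms of $\mathsf R$ are therefore $O(\mu^{-\delta})$ in $L^1L^2$.

For the remaining terms, Hölder's inequality and (5.5) give
$$\begin{aligned}\|(A^1+A^2)\cdot b\,\psi\|_2&\lesssim\|A^1+A^2\|_{12}\|b\|_{12/5}\,h,\\ \|\mathsf KW\psi\|_2&\lesssim\mu^{-1}\|b\|_\infty\|P_{\le\mu/8}W\psi\|_2,\\ \|\mathsf K\psi\|_{H^1}&\lesssim\|b\|_2\,h+\mu^{-1}\|b\|_\infty,\\ \|W\mathsf K\psi\|_2&\lesssim\|A\|_{12}\|b\|_{12/5}\,h+\mu^{-1}\|b\|_\infty\,h+\|\mathsf K\psi\|_{H^1}.\end{aligned}$$
In the third line, the second summand accounts for derivatives in the other particles, which commute with $\mathsf K$. By (5.8) and Proposition 5, each right side has $L^1_t$ norm $\lessapprox\mu^{-1/4}$. This proves (5.7).

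### Step 4. The field

Put $z=\partial_ta^\mu-i\omega a^\mu+\pi\operatorname{Re}g$. By (5.4),
$$\partial_tz=-i\omega z+\Phi,\qquad\Phi=\pi\big(i\omega\operatorname{Re}g-\operatorname{Re}f-(\rho a)^\mu\big).$$
By (5.6), (5.7) and duality, for every $\tau\in\mathbb R$,
$$\|\Phi(s)\|_2\lesssim\mu^{3/2}d(s),\qquad\Big\|\int_0^te^{-i\tau s}e^{is\omega}\Phi(s)\,ds\Big\|_2\lesssim\mu^{1/2-\delta}d^*(t).\tag{5.9}$$
Let $d_\mu=\|(a^\mu,\partial_ta^\mu)\|_{H^{1/2}\times H^{-1/2}}$. Since $a$ is real, (5.6) and (5.9) with $\tau=0$ give
$$d_\mu(t)\lesssim d_\mu(0)+\mu^{-\delta}d^*(t).\tag{5.10}$$

Next we show that
$$\int_0^tq_s(a^\mu(s))\,ds\lesssim\mu^{-\delta}(\log\mu)\,d^*(t).\tag{5.11}$$
Since $a^\mu=-\operatorname{Im}\omega^{-1}z$, it suffices to bound the integral of $q_s(\omega^{-1}z(s))$. For $s\le t$,
$$z(s)=e^{-is\omega}z(0)+\int_0^t1_{[0,1]}(s-s')\,e^{-i(s-s')\omega}\Phi(s')\,ds'.$$
The first term is handled by (5.7), because $\|z(0)\|_2\lesssim\mu^{1/2}d(0)$.

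In the integral, replace $1_{[0,1]}$ by $\kappa=1_{[0,1]}*\mu^31_{[0,\mu^{-3}]}$. Since $\|\kappa-1_{[0,1]}\|_1\lesssim\mu^{-3}$, the error is $O(\mu^{-3/2}d^*(t))$ in $L^2$. By the first bound in (5.7), it contributes $O(\mu^{-1}d^*(t))$ to (5.11).

We have $|\hat\kappa(\tau)|\lesssim\min(1,|\tau|^{-1},\mu^3\tau^{-2})$, so $\|\hat\kappa\|_1\lesssim\log\mu$. By Fourier inversion, the main term equals
$$\frac1{2\pi}\int\hat\kappa(\tau)\,e^{i\tau s}e^{-is\omega}z_\tau\,d\tau,$$
where $z_\tau$ is the integral in (5.9). Apply the second bound in (5.7) to each free wave $e^{-is\omega}\omega^{-1}z_\tau$. This proves (5.11).

### Step 5. Conclusion

Integration by parts in time gives
$$\int_{t_1}^{t_2}\!\!\int a^\mu\cdot Y^\mu=\Big[\int a^\mu\cdot g\Big]_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int\partial_ta^\mu\cdot g+\int_{t_1}^{t_2}\!\!\int a^\mu\cdot f.$$
By (5.6) and (5.11), the three terms are bounded by $Cd^*(t_2)^2$ times $\mu^{-1}$, $\mu^{-1/2}$ and $\mu^{-\delta}\log\mu$, respectively.

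Fix a dyadic $\mu_0\ge8$. If $b$ has frequencies below $\mu_0$, then $\|\mathsf H(b)\psi^k\|_2\le C_{\mu_0}\|b\|_2$. So the parts of $Y$ and of $\rho a$ at these frequencies have $L^2$ norm at most $C_{\mu_0}d$. Summing over all frequencies in (5.4) gives
$$\big|\|v(t_2)\|_2^2-\|v(t_1)\|_2^2\big|\le C\mu_0^{-\delta/2}d^*(t_2)^2+C_{\mu_0}\int_{t_1}^{t_2}d^2.\tag{5.12}$$

Combine this with (5.10) for $\mu\ge\mu_0$, and with the energy inequality for the low frequencies of $a$. We obtain
$$d^*(t)^2\le C\mu_0^{-\delta/2}d^*(t)^2+C_{\mu_0}\Big(d(0)^2+\int_0^td^2\Big),$$
where $C$ is independent of $\mu_0$. Choose $\mu_0$ large and apply Gronwall's inequality. This gives $d^*(T)\lesssim d(0)$, and (5.1) then follows from (5.12). ∎

Iterating Proposition 7 over unit time intervals proves Theorem 1(2).

## 6. Completion of the proof of Theorem 1

### 6.1 Energy conservation

Let $U$ be a weak solution of (MP$_n$), $n\le\infty$. Since $J\in L^2L^2$, linear wave theory gives
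$$(A,\partial_tA)\in C(H^1\times L^2),\qquad\dot F=2\int\partial_tA\cdot J.$$

Write $H=H(A(t))$. The Sobolev, Agmon and Hardy inequalities give
$$\|f\|_\infty+\|(H+\boldsymbol\Delta)f\|_2\lesssim\|f\|_{H^1}^{1/2}\|f\|_{H^2}^{1/2}.\tag{6.1}$$
So $H$ is self-adjoint on $H^2$. For large $k$ and $0\le s\le2$, the resolvent $(H+k)^{-1}:L^2\to H^s$ has norm $O(k^{s/2-1})$.

Put $\mathcal R_k=k(H+k)^{-1}$ and $E_k=k\|\psi\|_2^2-k\langle\psi,\mathcal R_k\psi\rangle$. By the spectral theorem, at each time $E_k\to\langle\psi,H\psi\rangle$, and $\mathcal R_k\psi\to\psi$ boundedly in $H^1$.

Since $A$ is Lipschitz in $L^2$, $H$ is Lipschitz as a form on $H^2$. Also $\psi$ is Lipschitz in $H^{-1}$. By the resolvent identity, $E_k$ is Lipschitz. The terms of $\dot E_k$ containing $\partial_t\psi=-iH\psi$ cancel, which leaves
$$\dot E_k=2\sum_j\operatorname{Re}\langle\sigma_j\cdot\partial_tA(x_j)\,\mathcal R_k\psi,\;D_j\mathcal R_k\psi\rangle.\tag{6.2}$$

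Let $\mathcal R^0_k=k(k-\boldsymbol\Delta)^{-1}$. This is convolution with a probability density, so $\|\mathcal R_k^0\psi\|_\infty\le\|\psi\|_\infty$. Moreover
$$\mathcal R_k-\mathcal R_k^0=-(H+k)^{-1}(H+\boldsymbol\Delta)\mathcal R^0_k.$$
By (6.1), $\|(H+\boldsymbol\Delta)\mathcal R_k^0\psi\|_2\lesssim k^{1/4}$, and $(H+k)^{-1}:L^2\to L^\infty$ has norm $O(k^{-1/4})$. Hence
$$\|\mathcal R_k\psi\|_\infty\lesssim1+\|\psi\|_\infty,$$
and the right side lies in $L^2_t$.

For almost every $t$, the sequence $\mathcal R_k\psi$ is thus bounded in $L^\infty$ and converges in measure. So $|\partial_tA|\,|\mathcal R_k\psi-\psi|\to0$ in $L^2$. Dominated convergence in the time integral of (6.2) gives
$$\frac d{dt}\langle\psi,H\psi\rangle=-2\int\partial_tA\cdot J.$$
Hence $E$ is constant.

### 6.2 Strong continuity

Suppose that states $U_k$ are bounded in $X^1$, converge to $U$ in $X^0$, and satisfy $E(U_k)\to E(U)$. We claim that $U_k\to U$ in $X^1$.

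By interpolation, $A_k\to A$ and $\psi_k\to\psi$ in $L^4$, so $A_k\psi_k\to A\psi$ in $L^2$ for each particle. Also $\nabla\psi_k$ and $V\psi_k$ converge weakly in $L^2$. So all terms of $E$ other than $\|\nabla\psi\|_2^2+F$ converge to their values at $U$. The same is then true of $\|\nabla\psi\|_2^2+F$. Weak convergence together with convergence of norms proves the claim.

Taking $U_k=U(t_k)$ with $t_k\to t$ shows that weak solutions are continuous in $X^1$.

### 6.3 Existence

**A compactness statement.** Let $U_k$ be bounded in $L^\infty(0,T;X^1)$, with data converging in $X^1$. Suppose that
$$i\partial_t\psi_k=\Pi_kH(A_k)\psi_k,\qquad(\partial_t^2-c^2\Delta)A_k=2\pi\mathcal P_{n_k}J_k,\qquad A_k=\mathcal P_{n_k}A_k.$$
Here $n_k\to n$, and the $\Pi_k$ are Fourier projections tending strongly to $1$ with $\Pi_k\psi_k=\psi_k$. Then a subsequence converges to a weak solution of (MP$_n$).

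Indeed, by Arzelà–Ascoli we may assume that $U_k(t)\rightharpoonup U(t)$ in $X^1$ for every $t$. Rellich's theorem gives $A_k\phi\to A\phi$ in $L^2$ for each $\phi\in H^1$. So $D_j(A_k)\psi_k\rightharpoonup D_j(A)\psi$, and the Pauli equation passes to the limit in form sense.

The limit therefore conserves mass, which forces $\psi_k(t)\to\psi(t)$ strongly in $L^2$. Hence $J_k\to J$ in distributions and boundedly in $L^{3/2}$. So the wave equation also passes to the limit.

**The truncated system.** Fix $n<\infty$ and let $\Pi_k=1_{|\xi|\le k}$ on $\mathbb R^{3N}$. With $n_k=n$ and projected data, the system above is a locally Lipschitz ODE in a Hilbert space. It conserves mass and $E$.

Put $\mathcal T=\sum_j\|D_j\psi\|_2^2$. Since $\|A\|_\infty\le C_nF^{1/2}$, Hardy's inequality gives, for bounded mass,
$$\|\nabla\psi\|_2+|\langle\psi,V\psi\rangle|\le C_n(1+\mathcal T^{1/2}+F^{1/2}).$$
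Thus $E$ controls the $X^1$ norm on $[0,1]$, uniformly in $k$. Compactness yields a weak solution $U^n$ of (MP$_n$) on $[0,1]$. Its data are $U_0$ with $\mathcal P_n$ applied to the fields.

**Removing the truncation.** The bound $\|A\psi\|_2\lesssim\|\nabla A\|_2\|\psi\|_2^{1/2}\|\nabla\psi\|_2^{1/2}$ and Young's inequality give
$$\|\nabla\psi\|_2^2+2F\le2E+C(1+\|\operatorname{curl}A\|_2^4)\|\psi\|_2^2,\tag{6.3}$$
where $C$ depends only on the parameters.

Let $[0,T_n]\subset[0,1]$ be the largest interval on which $U^n$ satisfies $F(t)^{1/2}\le F(0)^{1/2}+1$. By Section 6.1 and (6.3), $U^n$ is bounded there in $X^1$ by a number $M$ depending only on a bound for $\|U_0\|_{X^1}$. Proposition 5 then gives
$$F(t)^{1/2}\le F(0)^{1/2}+C\int_0^t\|J\|_2\,ds\le F(0)^{1/2}+C(M)\,t^{1/2}\qquad(t\le T_n).$$
So $T_n\ge\min(1,C(M)^{-2})$. Letting $n\to\infty$ proves part (1).

Part (5) follows from (1), (2) and (6.3).

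For continuous dependence, let $U^k_0\to U_0$ in $X^1$. The corresponding solutions are uniformly bounded on a common interval. If $t_k\to t$ in this interval, then $U^k(t_k)\to U(t)$ in $X^0$ by (2), and hence in $X^1$ by Section 6.2. So the convergence is uniform in time. Finitely many repetitions cover any compact subinterval of the lifespan. This completes part (3).

### 6.4 Regularity

Suppose that $\psi(t_0)\in H^2$. Since $A\in CH^1$, the map $t\mapsto H(t)\in\mathcal B(H^2,L^2)$ is norm continuous. We have
$$(i\partial_t-H(t))(\psi(t)-\psi(t_0))=H(t)\psi(t_0).$$
The $L^2$ energy estimate gives
$$\|\psi(t_0+s)-\psi(t_0)\|_2\le s\|H(t_0)\psi(t_0)\|_2+o(s).$$
The difference quotient converges in $H^{-1}$ to $-iH(t_0)\psi(t_0)$. Therefore
$$\lim_{s\downarrow0}s^{-1}\|\psi(t_0+s)-\psi(t_0)\|_2=\|H(t_0)\psi(t_0)\|_2.\tag{6.4}$$

Now let $U_0\in X^2$. By (6.4), Duhamel's formula for $A$, and $J\in L^\infty H^{-1/2}$, we have $\|U(s)-U(0)\|_{X^0}=O(s)$. Apply part (2) to $U(\cdot+s)$ and $U$. It follows that $U$ is locally Lipschitz in $X^0$.

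So $H\psi$ is locally bounded in $L^2$, and $\psi$ is locally bounded in $H^2$. The product rule gives $J\in L^\infty_{\rm loc}H^1$, and hence $(A,\partial_tA)\in C(H^{3/2}\times H^{1/2})$.

By (5.1), the functions $t\mapsto s^{-2}\|\psi(t+s)-\psi(t)\|_2^2$ are locally equicontinuous. By (6.4) they converge at every $t$ to $\|H(t)\psi(t)\|_2^2$, which is therefore continuous. Since $H\psi$ is weakly continuous in $L^2$, it is strongly continuous. Thus, for a fixed large $k$, $\psi=(H+k)^{-1}(H\psi+k\psi)\in CH^2$. This proves part (4). ∎

## 7. Proof of Theorem 2

Permuting the particles, with the sign of the permutation, maps solutions to solutions. By uniqueness, antisymmetry is preserved. If (S) holds, energy conservation gives
$$\frac{1-\theta}{8\pi\alpha^2}\|\operatorname{curl}A(t)\|_2^2\le E+C.$$
By Theorem 1(5), the solution is global.

To verify (S), let $B=\operatorname{curl}A$. We use the magnetic Lieb–Thirring inequality of Hundertmark, Laptev and Weidl [6, Theorem 4.2]. For a Hermitian matrix potential $G$ on $\mathbb R^3$, it gives
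$$\operatorname{tr}\big((p+A)^2+G\big)_-^{1/2}\le4L^{\rm cl}_{1/2,3}\int\operatorname{tr}G_-^2=\frac1{8\pi}\int\operatorname{tr}G_-^2.$$
The idea of using this moment to produce the field energy is taken from Lieb, Siedentop and Solovej [12].

Let $D=\sigma\cdot(p+A)$ and
$$\mathsf Y=D^2-\tfrac14(p+A)^2=\tfrac34(p+A)^2+\sigma\cdot B.$$
The eigenvalues of $\sigma\cdot B$ are $\pm|B|$, so
$$\operatorname{tr}\mathsf Y_-^{1/2}\le\Big(\frac43\Big)^{3/2}\frac{\|B\|_2^2}{8\pi}.\tag{7.1}$$

Choose smooth functions $0\le\chi_l\le1$ with disjoint compact supports and with $\chi_l=1$ near $R_l$. The vector field $\Xi=\sum_l\chi_l\frac{x-R_l}{|x-R_l|}$ satisfies $|\Xi|\le1$ and $\operatorname{div}\Xi=2\sum_l|x-R_l|^{-1}+O(1)$. For normalized $\phi\in H^1(\mathbb R^3;\mathbb C^2)$,
$$\int|\phi|^2\operatorname{div}\Xi=-2\operatorname{Re}\langle\phi,\Xi\cdot(\nabla+iA)\phi\rangle\le2\|(p+A)\phi\|_2.$$
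So the one-particle operator $\mathsf h=D^2-\sum_lZ_l|x-R_l|^{-1}$ satisfies
$$\langle\phi,\mathsf h\phi\rangle\ge\|D\phi\|_2^2-Z\|(p+A)\phi\|_2-C.\tag{7.2}$$

Dropping the repulsive terms gives $H(A)\ge\sum_j\mathsf h_j$. On normalized antisymmetric functions, the infimum of the right side equals the infimum of $\sum_{k=1}^N\langle\phi_k,\mathsf h\phi_k\rangle$ over orthonormal families in $H^1$. This sum depends only on the span of the family. So we may assume that the $\phi_k$ diagonalize the form $\mathsf Y$ on their span.

Put $y_k=\langle\phi_k,\mathsf Y\phi_k\rangle$. By the min–max principle, $\sum_k(y_k)_-^{1/2}\le\operatorname{tr}\mathsf Y_-^{1/2}$. By the definition of $\mathsf Y$,
$$\|(p+A)\phi_k\|_2\le2\|D\phi_k\|_2+2(y_k)_-^{1/2}.$$
Insert this into (7.2), use $s^2-2Zs\ge-Z^2$, sum over $k$, and apply (7.1). We obtain
$$\langle\psi,H(A)\psi\rangle\ge-N(Z^2+C)-\frac{16Z}{3\sqrt3}\,\frac{\|B\|_2^2}{8\pi}.$$
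This is (S) with $\theta=16Z\alpha^2/(3\sqrt3)$, which is less than $1$ by hypothesis.

Finally let $N=K=1$. By [3], the energy is bounded below when $Z<Z_c(\alpha)$, and $Z_c(\alpha)$ is proportional to $\alpha^{-2}$. Choose $\theta\in(Z/Z_c(\alpha),1)$ and apply that result with $\alpha/\sqrt\theta$ in place of $\alpha$. This gives (S). ∎
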